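\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\SAut}{SAut}

\begin{document}

\title[Infinite transitivity and Kazhdan-Lusztig varieties]{Additive group actions, infinite transitivity,\\ and Kazhdan-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kazhdan-Lusztig varieties, the affine slices that carry the singularities of Schubert varieties, have very large automorphism groups. In types $A$, $C$, $D$, $E$ and $G_2$, every Kazhdan-Lusztig variety is flexible. Thus, in dimension at least two, any finite list of distinct smooth points can be carried by an automorphism to any other such list of the same length. This applies to matrix Schubert varieties and to symmetric ladder and symmetric Schubert determinantal varieties, and it extends to affine cones over Richardson varieties. In types $B$ and $F_4$ we obtain the same transitivity away from a subset of codimension two. The main tool is a geometric form of the generalized lifting property of Bruhat order, together with a substitute for it in type $C$, where that property fails.
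\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\kk$ denotes an algebraically closed field of characteristic zero. Fix a simply connected semisimple group $G$ over $\kk$, with opposite Borel subgroups $B$ and $B^-$, maximal torus $T=B\cap B^-$, and Weyl group $W$. For $v\le w$ in Bruhat order, the \textbf{Kazhdan-Lusztig variety}
\[
\N_{v,w}=\overline{BwB/B}\cap B^-vB/B
\]
is an affine variety of dimension $\ell(w)-\ell(v)$. Its product with an affine space is a neighborhood of $vB$ in the Schubert variety.

Many familiar determinantal varieties arise in this way. In type $A$ these include the matrix Schubert varieties \cite{Fulton,WY12}. L.~Escobar, A.~Fink, J.~Rajchgot and A.~Woo \cite{EFRW} realized the symmetric ladder and symmetric Schubert determinantal varieties in type $C$, and found Gr\"obner bases for their ideals.

Work on these varieties, surveyed in \cite{WY23}, rests on their stratification by Schubert cells. In this paper we ask how much of that stratification is intrinsic to the variety. The answer is that, on the smooth locus, none of it is. Call an action \textbf{infinitely transitive} if it is transitive on $m$-tuples of distinct points for every $m$. Our main result, which combines Theorems~\ref{thm:main} and~\ref{thm:generic}, is the following.

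\begin{thm*}
Let $X=\N_{v,w}$ have dimension at least two, and let $\SAut(X)$ be the group generated by all additive group actions on $X$.
\begin{enumerate}
\item If every simple factor of $G$ has type $A$, $C$, $D$, $E$ or $G_2$, then $\SAut(X)$ acts infinitely transitively on the whole smooth locus of $X$.
\item For arbitrary $G$, it acts infinitely transitively on an open subset whose complement has codimension at least two.
\end{enumerate}
\end{thm*}

No pattern avoidance or homogeneity condition is imposed on $v$ or $w$. Corollary~\ref{cor:cones} extends part (1) to the standard affine charts of Richardson varieties and to the affine cones over Richardson varieties. We do not prove part (1) in types $B_n$ with $n\ge3$ or in type $F_4$.

The study of infinite transitivity for cones of this kind goes back to I.~Arzhantsev, K.~Kuyumzhiyan and M.~Zaidenberg \cite{AKZ}, who treated cones over flag varieties, nondegenerate affine toric varieties, and suspensions. Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch and Zaidenberg \cite{AFKKZ} proved that infinite transitivity is equivalent to an infinitesimal condition called flexibility. Their examples include the classical determinantal varieties. For horospherical varieties see \cite{GS}. Apart from suspensions, all of these examples come with an algebraic group acting with a dense orbit, and a general Kazhdan-Lusztig variety does not come with such a group.

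Our proof is an induction on dimension. The product charts of A.~Knutson, Woo and A.~Yong \cite{KWY} take care of the points at which one of certain \emph{edge coordinates} is nonzero. The use of charts in this way follows M.~Micha{\l}ek, A.~Perepechko and H.~S\"u{\ss} \cite{MPS}. These charts need not cover the smooth locus, however, and the real problem is to move the remaining points.

We do so with root subgroups that act on \emph{other} Kazhdan-Lusztig varieties. We transport their actions along the isomorphisms underlying the recursion for $R$-polynomials \cite{KL,Deodhar}, which are also the projections in Knutson's geometric vertex decomposition \cite{Knutson}. In simply laced types, the root we use is the one in the generalized lifting property of E.~Tsukerman and L.~Williams \cite{TW} and F.~Caselli and P.~Sentinelli \cite{CS}. In type $C$ such a root may not exist, and we need two further constructions.

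\subsubsection*{Outline of this paper}
Section~\ref{sec:background} recalls flexibility. Section~\ref{sec:KL} introduces edge coordinates and reduces the theorem to a statement about them. Section~\ref{sec:actions} constructs the additive group actions. The main theorem is proved in Section~\ref{sec:proof}, and cones are treated in Section~\ref{sec:cones}. Section~\ref{sec:beyond} gives the result for arbitrary type.

\section{Background}\label{sec:background}

Let $X$ be an irreducible affine variety. Actions of the additive group $\Ga$ on $X$ correspond to locally nilpotent derivations of $\kk[X]$. For $p\in X$, let $L_p\subseteq T_pX$ be the span of the values at $p$ of all such derivations. The variety $X$ is \textbf{flexible} if $L_p=T_pX$ at every smooth point. Affine spaces are flexible, and so are products of flexible varieties.

\begin{thm}[{\cite[Theorems 0.1 and 2.2, Proposition 1.3, Corollary 1.21]{AFKKZ}}]\label{thm:AFKKZ}
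Each orbit of $\SAut(X)$ is a smooth irreducible locally closed subvariety, and its tangent space at $p$ is $L_p$. If $\dim X\ge2$, then $\SAut(X)$ acts infinitely transitively on any open orbit. In particular, if $X$ is flexible and $\dim X\ge2$, then $\SAut(X)$ acts infinitely transitively on the smooth locus.
\end{thm}

We extend actions from open subsets by the following standard device.

\begin{lemma}\label{lem:localize}
Let $0\ne f\in\kk[X]$, and let $\partial$ be a locally nilpotent derivation of $\kk[X][1/f]$. Then $f^m\partial$ is a locally nilpotent derivation of $\kk[X]$ for $m\gg0$.
\end{lemma}

\begin{proof}
For large $m$, the derivation $f^m\partial$ maps a finite set of generators of $\kk[X]$ into $\kk[X]$. Units are constant on $\Ga$-orbits, so $\partial f=0$. Hence $(f^m\partial)^k=f^{mk}\partial^k$.
\end{proof}

\section{Kazhdan-Lusztig varieties}\label{sec:KL}

\subsection{Cells and charts}
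Let $U$ and $U^-$ be the unipotent radicals of $B$ and $B^-$, and let $U_\beta=\{u_\beta(c)\}$ be the root subgroups. Write
\[
X_w^\circ=BwB/B,\qquad X_w=\overline{X_w^\circ},\qquad \Omega_v^\circ=B^-vB/B,\qquad R_{v,w}=X_w^\circ\cap\Omega_v^\circ .
\]
We use the following standard facts; see \cite{KL,Deodhar,BK}.
\begin{itemize}
\item The variety $R_{v,w}$ is nonempty exactly when $v\le w$. It is then smooth, irreducible and affine, of dimension $\ell(w)-\ell(v)$.
\item The variety $\N_{v,w}$ is normal and irreducible, and is the disjoint union of the $R_{v,x}$ with $v\le x\le w$.
\item A one-parameter subgroup of $T$ contracts $\N_{v,w}$ to $vB$. Hence $\N_{v,w}$ is an affine space if it is smooth at $vB$, and in particular if its dimension is at most one.
\end{itemize}

For a dominant weight $\lambda$, let $p_{u\lambda}$ be the extremal Pl\"ucker coordinate indexed by $u\lambda$. Let $\rho$ be the sum of the fundamental weights $\omega_i$. The chart $u\Omega_e^\circ$ is the locus $p_{u\rho}\ne0$, so it meets $\N_{v,w}$ in a principal open subset.

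\begin{lemma}[\cite{KWY}]\label{lem:product}
There is an isomorphism $u\Omega_e^\circ\cong X_u^\circ\times\Omega_u^\circ$ that takes $R_{v,w}\cap u\Omega_e^\circ$ onto $R_{v,u}\times R_{u,w}$ for all $v,w$, and takes $p\in X_u^\circ$ to $(p,uB)$. In particular,
\[
\N_{v,w}\cap u\Omega_e^\circ\cong R_{v,u}\times\N_{u,w}.
\]
\end{lemma}

\begin{proof}
Let $H=uU^-u^{-1}$. Each $h\in H$ factors uniquely as $h_+h_-$ and as $h'_-h'_+$, with $h_+,h'_+\in H\cap U$ and $h_-,h'_-\in H\cap U^-$. Send $huB$ to $(h'_+uB,h_-uB)$. The first entry lies in the $B^-$-orbit of $huB$, and the second lies in its $B$-orbit. The map is $T$-equivariant and has invertible differential at $uB$. Its source and target are affine spaces contracted by the same one-parameter subgroup, so it is an isomorphism.
\end{proof}

\subsection{Covers and edge coordinates}
Let $\Phi^+$ be the set of positive roots, and fix a $W$-invariant inner product. The \textbf{sign at $x\in W$} of a root $\delta$ is the sign of $(x\rho,\delta)$. Let $A(x)$ be the set of roots in $\Phi^+$ that are positive at $x$, and let $I(x)=\Phi^+\setminus A(x)$. Then $|I(x)|=\ell(x)$ and $I(x)=A(xw_0)$. We write $x\lessdot x'$ for a cover in Bruhat order.

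For $z\in W$, put
\[
C(z)=\{\delta\in\Phi^+: z\delta\notin\Phi^+\}.
\]
For $\beta\in\Phi^+$, the map $\delta\mapsto\delta'=-s_\beta\delta$ is an involution of $C(s_\beta)$ fixing $\beta$, and $\delta+\delta'$ is a positive multiple of $\beta$. The second part of the next lemma is a form of a theorem of M.~Dyer \cite{Dyer}.

\begin{lemma}\label{lem:extremal}
Let $\beta\in A(v)$.
\begin{enumerate}
\item We have $\ell(s_\beta v)-\ell(v)=|\{\delta\in C(s_\beta):\delta,\delta'\in A(v)\}|$.
\item If $v\lessdot s_\beta v$, there is a weight $\mu$ with $(\mu,\beta)=0$ and $(\mu,\delta)>0$ for all $\delta\in A(v)\setminus\{\beta\}$.
\end{enumerate}
Replacing $v$ by $ww_0$ gives the corresponding statements for $\beta\in I(w)$ and $s_\beta w\lessdot w$.
\end{lemma}

\begin{proof}
The reflection $s_\beta$ gives a bijection from $A(v)\setminus C(s_\beta)$ to $A(s_\beta v)\setminus C(s_\beta)$. A root $\delta\in C(s_\beta)$ lies in $A(s_\beta v)$ exactly when $\delta'\notin A(v)$. In that case $\delta\in A(v)$, because $\delta+\delta'$ is positive at $v$. This proves (1).

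For (2), it suffices to show that $\beta$ spans an extremal ray of the pointed rational cone generated by $A(v)$. Suppose instead that $\beta=\sum c_\delta\delta$, summed over $A(v)\setminus\{\beta\}$, with $c_\delta\ge0$. Put $n_\delta=\langle\delta,\beta^\vee\rangle$, so that $\sum c_\delta n_\delta=2$.

By (1), each $s_\beta\delta$ is positive at $e$ or positive at $v$. Fix $x\in\{e,v\}$. If $s_\beta\delta$ is positive at $x$, then $(x\rho,\delta)>n_\delta(x\rho,\beta)$. All roots in $A(v)$ are positive at $x$. Hence the sum of $c_\delta n_\delta$ over any set of such $\delta$ is less than $1$. Adding over the two choices of $x$ gives $2<2$, a contradiction.
\end{proof}

The torus grades $\kk[\Omega_v^\circ]$, making it a polynomial ring with one variable of degree $\beta$ for each $\beta\in A(v)$. Suppose $v\lessdot u=s_\beta v$. By Lemma~\ref{lem:extremal}, the piece of degree $m\beta$ is spanned by the $m$th power of a single variable $y_{v,\beta}$. We call this variable, which is defined up to a scalar, an \textbf{edge coordinate}. The nonzero function $p_{u\rho}/p_{v\rho}$ has degree $\langle v\rho,\beta^\vee\rangle\beta$, so
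\begin{equation}\label{eq:edge}
\Omega_v^\circ\cap u\Omega_e^\circ=\{y_{v,\beta}\ne0\}.
\end{equation}

\subsection{A reduction}

\begin{defn}
An orbit of $\SAut(\N_{v,w})$ is \textbf{trapped} if it meets $R_{v,w}$ and every edge coordinate is constant on it.
\end{defn}

\begin{prop}\label{prop:reduction}
Let $v<w$. Suppose that $\N_{u,w}$ is flexible whenever $v\lessdot u\le w$, and that $X=\N_{v,w}$ has no trapped orbit. Then $X$ is flexible.
\end{prop}

\begin{proof}
Let $p\in R_{v,x}$ be a smooth point of $X$, with orbit $\Orb$. In the chart $R_{v,x}\times\N_{x,w}$ it is the point $(p,xB)$. So $\N_{x,w}$ is smooth at $xB$, and is an affine space. Applying Lemma~\ref{lem:localize} to its translations shows that $\Orb$ contains $\{p\}\times\N_{x,w}$. Therefore $\Orb$ meets $R_{v,w}$.

By hypothesis, some edge coordinate $y=y_{v,\beta}$ is not constant on $\Orb$. Choose $q\in\Orb$ with $y(q)\ne0$ and $dy\ne0$ on $T_q\Orb=L_q$. By \eqref{eq:edge}, the point $q$ lies in the chart $R_{v,u}\times\N_{u,w}$, where $u=s_\beta v$. The second factor is flexible, so $L_q$ contains its tangent space by Lemma~\ref{lem:localize}. That tangent space is a hyperplane in $T_qX$. It is killed by $dy$, since $y$ is a unit on the chart. Hence $L_q=T_qX$, and $\Orb$ is open.
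\end{proof}

\section{Additive group actions}\label{sec:actions}

Fix $v\le w$. For a set $\Sigma$ of elements covered by $w$, let
\[
R^\Sigma_{v,w}=R_{v,w}\cup\bigcup_{w'\in\Sigma}R_{v,w'},
\]
an open subset of $\N_{v,w}$. We construct actions on these subsets and then extend them.

\subsection{Admissible derivations}
Call a derivation $\partial$ of $\kk[R_{v,w}]$ \textbf{admissible} if, for some unit $f$ of $\kk[R_{v,w}]$, the derivation $f\partial$ restricts to a locally nilpotent derivation of $\kk[\N_{v,w}]$. An admissible derivation is tangent to every orbit $\Orb$. Thus, for $g\in\kk[R_{v,w}]$,
\begin{equation}\label{eq:tangent}
g\text{ is constant on }\Orb\cap R_{v,w}\quad\Longrightarrow\quad\partial g=0\text{ on }\Orb\cap R_{v,w}.
\end{equation}

\begin{lemma}\label{lem:admissible}
Suppose there is a weight $\mu$ such that, for each $\eta\in\Phi^+$ with $s_\eta w\lessdot w$, we have $(\mu,\eta)=0$ if $s_\eta w\in\Sigma$ and $(\mu,\eta)>0$ otherwise. Then every locally nilpotent derivation of $\kk[R^\Sigma_{v,w}]$ is admissible. Such a weight exists whenever $|\Sigma|=1$.
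\end{lemma}

\begin{proof}
Write $-w^{-1}\mu=\sum\lambda_i\omega_i$, and let $f=\prod_i(p_{w\omega_i}/p_{v\omega_i})^{\lambda_i}$. By Chevalley's formula, the divisor of $f$ on the normal variety $X_w\cap v\Omega_e^\circ$ is
\[
\sum_{s_\eta w\lessdot w}\langle\mu,\eta^\vee\rangle\,[X_{s_\eta w}\cap v\Omega_e^\circ].
\]
So $f$ is regular. Its zero set on $\N_{v,w}$ is the union of the $\N_{v,w'}$ with $w'\lessdot w$ and $w'\notin\Sigma$. The complement of $R^\Sigma_{v,w}$ in $\{f\ne0\}$ has codimension at least two, and normality gives
\[
\kk[R^\Sigma_{v,w}]=\kk[\N_{v,w}][1/f].
\]
Now apply Lemma~\ref{lem:localize}. The last assertion follows from Lemma~\ref{lem:extremal}.
\end{proof}

\subsection{Changing the pair $(v,w)$}
Given $z\in W$, say that $x\in W$ \textbf{agrees with $v$ on $C(z)$} if every root in $C(z)$ has the same sign at $x$ as at $v$.

\begin{prop}\label{prop:transport}
Suppose that $w$ agrees with $v$ on $C(z)$. Each reduced word for $z$ determines an isomorphism $\theta:R_{v,w}\to R_{zv,zw}$, and the following hold.
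\begin{enumerate}
\item If $x$ agrees with $v$ on $C(z)$, then $\ell(zx)-\ell(x)=\ell(zv)-\ell(v)$.
\item If all elements of $\Sigma$ agree with $v$ on $C(z)$, then $\theta$ extends to an isomorphism $R^\Sigma_{v,w}\to R^{z\Sigma}_{zv,zw}$.
\item If $v\lessdot s_\beta v$ and $s_\beta v$ agrees with $v$ on $C(z)$, then $\theta^*y_{zv,z\beta}=y_{v,\beta}$ up to a nonzero scalar.
\end{enumerate}
\end{prop}

\begin{proof}
If $z=z's_\alpha$ with $\alpha$ simple and $\ell(z)=\ell(z')+1$, then $C(z)=\{\alpha\}\cup s_\alpha C(z')$. So we may assume that $z=s=s_\alpha$, and then (1) is immediate. After exchanging $(v,w)$ with $(sv,sw)$ if necessary, we may also assume $\alpha\in A(v)$.

Fix a representative $\dot s$ of $s$. Since $A(v)=\{\alpha\}\cup sA(sv)$, the map
\begin{equation}\label{eq:move}
\kk\times\Omega_{sv}^\circ\to\Omega_v^\circ,\qquad (c,q)\mapsto u_{-\alpha}(c)\,\dot s\,q
\end{equation}
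is an isomorphism. Let $\pi:\Omega_v^\circ\to\Omega_{sv}^\circ$ be the resulting projection.

If $sx>x$, then multiplication gives an isomorphism $U_\alpha\times\dot s^{-1}X_x^\circ\to X_{sx}^\circ$. Hence there is a $c$ with $u_{-\alpha}(c)\dot sq\in X_x^\circ$ exactly when $q\in X_{sx}^\circ$, and this $c$ is unique. In other words, $\pi$ maps $R_{v,x}$ bijectively onto $R_{sv,sx}$. It therefore gives a bijective morphism $R^\Sigma_{v,w}\to R^{s\Sigma}_{sv,sw}$. Both varieties are irreducible and normal, so this is an isomorphism by Zariski's main theorem. This defines $\theta$ and proves (2).

Finally, $\pi^*y_{sv,s\beta}$ is a nonzero function of degree $\beta$ on $\Omega_v^\circ$, which proves (3).
\end{proof}

Suppose now that $\eta\in I(w)$, that $z\eta=\alpha$ is a simple root, and that both $w$ and $s_\eta w$ agree with $v$ on $C(z)$. Then $s_\eta w\lessdot w$ by Proposition~\ref{prop:transport}(1). The group $U_{-\alpha}$ preserves both $\Omega_{zv}^\circ$ and $X_{zw}^\circ\cup X_{s_\alpha zw}^\circ$. Transporting its action by $\theta$ gives a $\Ga$-action on $R_{v,w}\cup R_{v,s_\eta w}$. We denote its derivation by $\partial_{\eta,z}$. It is admissible by Lemma~\ref{lem:admissible}.

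\subsection{Clear roots}
Assume $v<w$, and put
\[
\Delta=A(v)\cap I(w).
\]
This set is nonempty because $\ell(v)<\ell(w)$. Call $\beta\in\Delta$ \textbf{clear} if $C(s_\beta)\cap\Delta=\{\beta\}$.

\begin{lemma}\label{lem:signs}
Let $\beta\in\Delta$ and $\delta\in C(s_\beta)$, and suppose that $\delta,\delta'\notin\Delta$. Then one of $\delta,\delta'$ is positive at both $v$ and $w$, and the other is negative at both.
\end{lemma}

\begin{proof}
The sum $\delta+\delta'$ is positive at $v$. So one summand is positive at $v$, and it is positive at $w$ because it is not in $\Delta$. The sum is negative at $w$. So the other summand is negative at $w$, and hence also at $v$.
\end{proof}

\begin{prop}\label{prop:clear}
If $\Delta$ contains a clear root, then $\N_{v,w}$ has no trapped orbit.
\end{prop}

\begin{proof}
Let $\beta$ be clear. Every reflection has a palindromic reduced word, so we can write $s_\beta=z^{-1}s_\alpha z$ with $\alpha$ simple and $\ell(s_\beta)=2\ell(z)+1$. Then $z\beta=\alpha$ and $C(z)\subseteq C(s_\beta)\setminus\{\beta\}$.

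The sign of $\delta\in C(s_\beta)$ at $s_\beta x$ is opposite to the sign of $\delta'$ at $x$. By Lemma~\ref{lem:signs}, it follows that $w$, $s_\beta w$ and $s_\beta v$ all agree with $v$ on $C(z)$. So $\partial_{\beta,z}$ is defined, $v\lessdot s_\beta v$, and $\theta$ identifies $y_{v,\beta}$ with $y_{zv,\alpha}$.

The function $y_{zv,\alpha}$ is the coordinate $c$ in \eqref{eq:move} for the cell $\Omega^\circ_{zv}$, and $U_{-\alpha}$ translates this coordinate. Thus $\partial_{\beta,z}\,y_{v,\beta}$ is a nonzero constant. By \eqref{eq:tangent}, no orbit is trapped.
\end{proof}

\begin{ex}
In type $C_2$, take $v\rho=(1,2)$ and $w\rho=(-2,1)$. Then $\N_{v,w}$ is the variety of singular symmetric $2\times2$ matrices, and $\Delta=\{e_1+e_2,\,2e_1\}$. Neither root is clear.
\end{ex}

\section{Proof of the main theorem}\label{sec:proof}

\begin{thm}\label{thm:main}
If every simple factor of $G$ has type $A$, $C$, $D$, $E$ or $G_2$, then $\N_{v,w}$ is flexible for all $v\le w$.
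\end{thm}

We may assume that $G$ is simple. We induct on $\ell(w)-\ell(v)$, the case $v=w$ being trivial. By Proposition~\ref{prop:reduction}, it suffices to exclude trapped orbits. We do this type by type.

\subsection{Simply laced types}
Let $\beta\in\Delta$ have minimal height. If $\delta\in C(s_\beta)\setminus\{\beta\}$, then $\langle\delta,\beta^\vee\rangle=1$, so $\delta+\delta'=\beta$. Thus $\delta$ has smaller height than $\beta$ and is not in $\Delta$. So $\beta$ is clear, and Proposition~\ref{prop:clear} applies.

\subsection{Type $C$: the two remaining configurations}\label{sec:config}
The positive roots of $C_n$ are $e_k\pm e_l$ for $k<l$, and $2e_k$. We call $k$ the \emph{leading index} of these roots. Write
\[
v\rho=(a_1,\dots,a_n),\qquad w\rho=(b_1,\dots,b_n).
\]
Let $i$ be the largest leading index of a root in $\Delta$, so that
\begin{equation}\label{eq:maximal}
\text{no root with leading index greater than $i$ lies in }\Delta.
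\end{equation}
If $\beta$ has leading index $i$, then every root in $C(s_\beta)$ has leading index at least $i$. Those with leading index exactly $i$ are as follows:
\[
\begin{array}{c|l}
\beta&\text{roots in $C(s_\beta)$ with leading index $i$}\\ \hline
e_i-e_j& e_i-e_k\ (i<k\le j)\\
e_i+e_j& e_i-e_k\ (k>i,\ k\ne j),\quad e_i+e_k\ (k\ge j),\quad 2e_i\\
2e_i& e_i\pm e_k\ (k>i),\quad 2e_i.
\end{array}
\]

By Proposition~\ref{prop:clear}, we may assume that there is no clear root. The first row, with $j$ minimal, then shows that no $e_i-e_j$ lies in $\Delta$. The second row, with $j$ maximal, shows that $2e_i\in\Delta$, so $a_i>0>b_i$. The third row shows that $e_i+e_k\in\Delta$ for some $k>i$.

Call an index $k>i$ \emph{near} if $e_i+e_k\in\Delta$, and \emph{far} otherwise. If $k$ is far, then Lemma~\ref{lem:signs}, applied to $\beta=2e_i$ and $\delta=e_i-e_k$, gives
\begin{equation}\label{eq:far}
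|a_k|>a_i,\qquad |b_k|>|b_i|,\qquad a_kb_k>0.
\end{equation}
If $k$ is near, then $a_k>-a_i$ and $b_k<|b_i|$. Since $e_i-e_k\notin\Delta$, either $a_k>a_i$ or $b_k<b_i$. Since also $2e_k\notin\Delta$, one of the following holds:
\[
\text{(I)}\quad a_k>a_i\ \text{ and }\ 0<b_k<|b_i|;
\qquad\qquad
\text{(II)}\quad -a_i<a_k<0\ \text{ and }\ b_k<b_i.
\]
If $k$ satisfied (I) and $l$ satisfied (II), then $e_k+e_l$ would lie in $\Delta$, contrary to \eqref{eq:maximal}. So either all near indices satisfy (I), or all satisfy (II).

In the next two subsections we suppose that $\Orb$ is a trapped orbit, put $\Orb^\circ=\Orb\cap R_{v,w}$, and derive a contradiction.

\subsection{Type $C$, case (I): symmetric matrices}
The edge coordinate used here is a diagonal entry of a symmetric matrix. We show that the other entries in its row vanish on $\Orb^\circ$, and then find an action that translates one of them.

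\emph{Step 1: removing the far indices.}
Let $M$ consist of $i$ and the near indices. Let $z$ be the permutation that moves $M$ to the last positions, preserving the order within $M$ and within its complement. Then
\[
C(z)=\{e_m-e_k: m\in M,\ k\text{ far},\ k>m\}.
\]
By \eqref{eq:far} and (I), such a root has the sign of $-b_k$ at $w$, and also at $s_\eta w$ for every root $\eta$ supported on $M$.

It has this same sign at $v$ and at $s_{2e_i}v$. For $m=i$ this follows from \eqref{eq:far}. For $m$ near and $a_k<0$, it follows from $a_m>0$. For $m$ near and $a_k>0$, the root is negative at $w$, and so it is negative at $v$ by \eqref{eq:maximal}.

For each $k>i$, one of the roots $e_i\pm e_k$ is negative at $v$. So $v\lessdot s_{2e_i}v$ by Lemma~\ref{lem:extremal}(1). Below we use only the edge coordinate $y_{v,2e_i}$ and $\Ga$-actions on sets $R_{v,w}\cup R_{v,s_\eta w}$ with $\eta$ supported on $M$. Proposition~\ref{prop:transport} transports both, and all such actions give admissible derivations for the original pair by Lemma~\ref{lem:admissible}.

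We may therefore replace $(v,w)$ by $(zv,zw)$ and $\Orb^\circ$ by its image, while continuing to use \eqref{eq:tangent}. After relabeling, $M=\{i,\dots,n\}$ with $i<n$, every $k>i$ satisfies (I), and no root $e_k-e_m$ with $i\le k<m$ lies in $\Delta$.

\emph{Step 2: a symmetric matrix.}
Consider the symplectic group on the indices in $M$, and the Lagrangian subspace $E$ of its standard representation spanned by the vectors of weights $e_i,\dots,e_n$. The group $U^-$ acts on this representation through its projection to the Levi subgroup.

All roots $e_k+e_l$ with $k,l\in M$, including $k=l$, lie in $A(v)$. So the stabilizer of $vB$ in $U^-$ fixes $E$. The rule $uvB\mapsto uE$ therefore defines a $U^-$-equivariant map from $\Omega_v^\circ$ onto the big cell of the Lagrangian Grassmannian. We write its value as a symmetric matrix $Z=(Z_{kl})_{k,l\in M}$. The entry $Z_{kl}$ has degree $e_k+e_l$. In particular $Z_{ii}=y_{v,2e_i}$, which is constant on $\Orb^\circ$.

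For $\alpha=e_k-e_{k+1}$ with $k\ge i$, the group $U_{-\alpha}$ adds a multiple of row and column $k+1$ of $Z$ to row and column $k$. Suppose that $\alpha$ is negative at both $v$ and $w$. By \eqref{eq:move}, the isomorphism $\theta$ for $s=s_\alpha$ has the form $p\mapsto u_{-\alpha}(c(p))\,\dot s\,p$. Up to signs, it interchanges the indices $k$ and $k+1$ in $Z$, and then alters only the row and column formerly indexed by $k+1$. Hence:
\begin{itemize}
\item[($*$)] If an index is moved to the right by a sequence of such steps, then every entry of $Z$ that involves none of the indices passed over is preserved, up to sign and relabeling.
\end{itemize}

\emph{Step 3: $Z_{il}=0$ on $\Orb^\circ$ for all $l>i$.}
We induct on $l$. Let $k$ be the largest index with $i\le k<l$ and $b_k<b_l$. Such an index exists because $b_i<0<b_l$. Put $\eta=e_k-e_l\in I(w)$, and let $z'$ move the index $k$ to position $l-1$. Then $z'\eta$ is simple, and
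\[
C(z')=\{e_k-e_m:k<m<l\}.
\]
For these $m$ we have $b_k<b_l<b_m$. So the roots in $C(z')$ are negative at $w$ and at $s_\eta w$. They are negative at $v$ as well, since they are not in $\Delta$.

Thus $\partial_{\eta,z'}$ is defined. By ($*$), the function $\partial_{\eta,z'}Z_{ik}$ is a nonzero scalar multiple of $Z_{il}$. The entry $Z_{ik}$ is constant on $\Orb^\circ$, by Step 2 if $k=i$ and by induction otherwise. So $Z_{il}=0$ on $\Orb^\circ$ by \eqref{eq:tangent}.

\emph{Step 4: translating $Z_{in}$.}
Put $\beta=e_i+e_n\in\Delta$. Let $z'$ move the index $i$ to position $n-1$, and let $z''=s_{2e_n}z'$. Then $z''\beta$ is the simple root $\alpha=e_{n-1}-e_n$, and
\[
C(z'')=\{e_i-e_m:i<m<n\}\cup\{2e_n\}.
\]
By (I), at each of $v$, $w$ and $s_\beta w$ the roots $e_i-e_m$ are negative and $2e_n$ is positive. So $\partial_{\beta,z''}$ is defined, and it sends the pullback of $y_{z''v,\alpha}$ to a nonzero constant.

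Pulling $y_{z''v,\alpha}$ back along the projection $\Omega^\circ_{z'v}\to\Omega^\circ_{z''v}$ gives a nonzero polynomial of degree $e_{n-1}+e_n$. The only way to write this root as a sum of two or more positive roots is $\alpha+2e_n$, and $\alpha\notin A(z'v)$ because $a_i<a_n$. So the polynomial is a scalar multiple of the matrix entry in position $(n-1,n)$. By ($*$), that entry pulls back to $\pm Z_{in}$.

Hence $\partial_{\beta,z''}Z_{in}$ is a nonzero constant. This contradicts Step 3 and \eqref{eq:tangent}.

\subsection{Type $C$, case (II): a family of planes}
Here we use actions that move two Schubert divisors at once. Let $j$ be the largest near index, and put
\[
u=s_{e_i+e_j}v,\qquad w_1=s_{2e_i}w,\qquad w_2=s_{2e_j}w,\qquad\Sigma=\{w_1,w_2\}.
\]
Every $k>j$ is far, so $|a_k|>|a_j|$ and one of the roots $e_j\pm e_k$ is positive at $v$. By \eqref{eq:maximal} it is also positive at $w$. Since $b_j<0$, we get
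\begin{equation}\label{eq:beyondj}
|b_k|>|b_j|\qquad\text{for all }k>j.
\end{equation}

\emph{Step 1: moving to a Levi subgroup of type $C_2$.}
Let $z$ move $i$ and $j$ to positions $n-1$ and $n$,keeping the other indices in order. Then
\[
C(z)=\{e_i-e_k:k>i,\ k\ne j\}\cup\{e_j-e_k:k>j\}.
\]
Consider the signs of these roots at $v,u,w,w_1,w_2$. If $k$ is far, they all equal the sign of $-a_k$, by \eqref{eq:far}, \eqref{eq:beyondj} and (II). If $k$ is near, then $e_i-e_k$ is positive at all five elements, by (II). So $u,w,w_1,w_2$ agree with $v$ on $C(z)$.

Name the positive roots on the last two indices
\[
\gamma_1=e_{n-1}-e_n,\qquad\gamma_2=2e_{n-1},\qquad\gamma_3=e_{n-1}+e_n,\qquad\gamma_4=2e_n.
\]
Among these, the ones positive at our five translated elements are:
\[
\begin{array}{c|c|c|c|c}
zv&zu&zw&zw_1&zw_2\\ \hline
\gamma_1,\gamma_2,\gamma_3&\gamma_1,\gamma_2&\gamma_1&\gamma_1,\gamma_2&\gamma_3,\gamma_4.
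\end{array}
\]
Within a coset of a standard parabolic subgroup, length differences can be computed using the roots of that subgroup. So Proposition~\ref{prop:transport}(1) gives $v\lessdot u$, $w_1\lessdot w$ and $w_2\lessdot w$.

\emph{Step 2: Lemma~\ref{lem:admissible} applies to $\Sigma$.}
Partially order the vectors $\pm e_1,\dots,\pm e_n$ by declaring $\xi\succ\xi'$ when $\xi-\xi'\in I(w)$. Equivalently, $(\rho,\xi)>(\rho,\xi')$ and $(w\rho,\xi)<(w\rho,\xi')$. Negation reverses this order. Let $S=\{\pm e_i,\pm e_j\}$. We claim that no vector outside $S$ lies between two elements of $S$.

By symmetry, we need only consider a vector $e_k$. If it lay between two elements of $S$, then we would have $k>i$ and $|b_k|<|b_j|$. By \eqref{eq:beyondj} this forces $k<j$, so the element of $S$ above $e_k$ is $e_i$. Thus $b_k>b_i$, so $k$ is far and $a_k>a_i$. But then $e_k+e_j\in\Delta$, contrary to \eqref{eq:maximal}. This proves the claim.

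Collapsing $S$ to one point therefore gives a partially ordered set. Let $\mu(\xi)$ be the number of its elements below $\xi$ minus the number above $\xi$. Then $\mu(-\xi)=-\mu(\xi)$, so $\mu$ defines a weight. This weight vanishes on $e_i$ and $e_j$, and it is positive on every root of $I(w)$ not supported on $\{i,j\}$.

The roots of $I(w)$ supported on $\{i,j\}$ are $2e_i$, $2e_j$ and $e_i+e_j$. The last of these does not give a cover, by Lemma~\ref{lem:extremal}. So $\mu$ is as required.

\emph{Step 3: the planes.}
Write $\bar v=zv$ and $\bar w=zw$. Let $P\supseteq B$ be the parabolic subgroup whose Levi factor has roots $\pm\gamma_1,\dots,\pm\gamma_4$, and put
\[
Y=\N_{\bar v,\bar w}\cap P\bar wB/B .
\]
This is an open subset of $\N_{\bar v,\bar w}$. It contains $R^{z\Sigma}_{\bar v,\bar w}$ with complement of codimension at least two, so the two have the same regular functions. By Step 2 and Proposition~\ref{prop:transport}, every $\Ga$-action on $Y$ gives an admissible derivation of $\kk[R_{v,w}]$. We identify $\Orb^\circ$ with its image in $Y$.

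Let $(V,\omega)$ be the four-dimensional symplectic representation of the Levi factor. Write $V=\kk\epsilon\oplus V'$, where $\epsilon$ is a highest weight vector and $V'$ is the sum of the other weight spaces.

If $w^P$ is the shortest element of $W_P\bar w$, then $gw^PB\mapsto gB$ defines a $P$-equivariant map $P\bar wB/B\to P/B$. Under this map, $X_{\bar w}\cap P\bar wB/B$ is the preimage of a Schubert variety. By the table in Step 1, that Schubert variety is the divisor stable under $U_{-\gamma_4}$. It consists of the isotropic flags in $V$ whose line is orthogonal to $\epsilon$. Let
\[
\psi:P\bar wB/B\to\mathbb P(V)
\]
record the line of the flag.

Let $H=U_{-\gamma_1}U_{-\gamma_2}U_{-\gamma_3}$. Let $\Omega'$ be the orbit of $\bar vB$ under the unipotent radical of the parabolic subgroup opposite to $P$. The table shows that multiplication gives $H\times\Omega'\cong\Omega^\circ_{\bar v}$. Moreover, $h\mapsto x=h^{-1}\epsilon-\epsilon$ is an isomorphism of varieties $H\cong V'$. Putting $Y'=\Omega'\cap P\bar wB/B$, we obtain
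\[
Y\cong\{(x,q)\in V'\times Y':\ \omega(\epsilon+x,\psi(q))=0\}.
\]

Let $x_1,x_2,x_3$ be the linear coordinates on $V'$ of degrees $\gamma_1,\gamma_2,\gamma_3$. By Proposition~\ref{prop:transport}(3), the coordinate $x_3$ corresponds to $y_{v,e_i+e_j}$, so it is constant on $\Orb^\circ$. The group $U_{-\gamma_4}$ preserves $Y$ and $\Omega'$, normalizes $H$, and fixes $\epsilon$. It therefore acts linearly on $x$, adding multiples of $x_1$ to $x_3$. By \eqref{eq:tangent}, we have $x_1=0$ on $\Orb^\circ$.

Finally, take $(x,q)\in\Orb^\circ$. Let $\mathcal K$ be the sheaf on $Y'$ of $V'$-valued functions $\sigma$ with $\omega(\sigma,\psi)=0$. The linear form $\omega(\,\cdot\,,\psi(q))$ is nonzero on $V$ and vanishes at $\epsilon+x$, so it is nonzero on $V'$. Hence $\mathcal K$ is a subbundle of rank two near $q$. Since $Y'$ is quasi-affine, $\mathcal K$ is generated by its global sections. So there is a global section $\sigma$ such that $x_1$ or $x_3$ is nonzero on $\sigma(q)$.

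The formula $(x',q')\mapsto(x'+t\sigma(q'),q')$ defines a $\Ga$-action on $Y$. Its derivation takes $x_1$ or $x_3$ to a function that is nonzero at $(x,q)$. This contradicts \eqref{eq:tangent} and completes the proof in type $C$.

\subsection{Type $G_2$}
Suppose that $ws<w$ and $vs>v$ for a simple reflection $s$, and let $P_s$ be the corresponding minimal parabolic subgroup. The projection $G/B\to G/P_s$ exhibits $\Omega_v^\circ$ as $\kk\times\Omega^\circ_{vs}$, and $X_w$ is a union of fibers of this projection. So $\N_{v,w}\cong\kk\times\N_{vs,w}$, which is flexible by induction. If instead $sw<w$ and $sv>v$, then $\Delta$ contains a simple root, and a simple root in $\Delta$ is clear.

In the remaining cases, the reduced words of $v$ and $w$ have the same first letter and the same last letter. Thus $\ell(w)-\ell(v)$ is $2$ or $4$.

If it is $2$, then the two edge coordinates have independent degrees, so $\N_{v,w}$ is a normal toric surface with a fixed point. It is flexible by \cite{AKZ}.

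If it is $4$, then $v=s$ is a simple reflection. In this case $\N_{v,w}$ is the intersection of the big cell of $G/P_s$ with the Schubert divisor, and both are stable under the Levi subgroup of $P_s$.

When the root of $s$ is long, $G/P_s$ is a five-dimensional quadric and $\N_{v,w}$ is a quadric cone of rank five. The group $SO_5$ is generated by additive subgroups and is transitive on the smooth locus of this cone.

When the root of $s$ is short, the big cell is $\operatorname{Sym}^3\kk^2\oplus\kk$ as an $SL_2$-variety. The second summand is the line belonging to the highest root. Its closure contains $w_0P_s$, so it meets the Schubert divisor only at the origin. Hence every point of $R_{v,w}$ has a nonzero cubic component. The two extreme coefficients of this cubic are the edge coordinates, and they are not constant on its $SL_2$-orbit. So no orbit is trapped.

This finishes the proof of Theorem~\ref{thm:main}.\qed

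\section{Charts and cones of Richardson varieties}\label{sec:cones}

Let $\lambda$ be a dominant weight, and let $G/P\subseteq\mathbb P(V_\lambda)$ be the orbit of the highest weight line. A \textbf{Richardson variety} in $G/P$ is a nonempty intersection of a Schubert variety with an opposite Schubert variety.

\begin{cor}\label{cor:cones}
Let $G$ be as in Theorem~\ref{thm:main}, and let $\mathcal R\subseteq G/P$ be a Richardson variety. Then each nonempty affine chart $\mathcal R\cap\{p_{u\lambda}\ne0\}$ is flexible, and so is the affine cone $\widehat{\mathcal R}\subseteq V_\lambda$.
\end{cor}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:product}, with $U^-$ replaced by the unipotent radical of the parabolic subgroup opposite to $P$. It writes the chart as a product of two varieties. One is the intersection of a Schubert variety with an opposite cell, and the other has this form after translation by $w_0$. Passing to longest coset representatives identifies both with Kazhdan-Lusztig varieties in $G/B$. So the chart is flexible.

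If $\widehat{\mathcal R}$ is smooth at the origin, then it is a linear space. Otherwise $\dim\mathcal R>0$, and any smooth point $p$ of $\widehat{\mathcal R}$ lies in a principal open set
\[
\widehat{\mathcal R}\cap\{p_{u\lambda}\ne0\}\cong\kk^*\times(\mathcal R\cap\{p_{u\lambda}\ne0\}).
\]
By Lemma~\ref{lem:localize}, we have $L_q\supseteq\ker dp_{u\lambda}$ at every smooth point $q$ of this set. In particular, the orbit of $p$ dominates $\mathcal R$.

Since $\mathcal R$ has at least two $T$-fixed points, two extremal coordinates have a nonconstant ratio on it. At a point $q$ of the orbit lying over a general point of $\mathcal R$, both coordinates are nonzero and their differentials are independent. So $L_q$ contains two distinct hyperplanes of $T_q\widehat{\mathcal R}$, and the orbit is open.
\end{proof}

\section{Beyond types $A$, $C$, $D$, $E$ and $G_2$}\label{sec:beyond}

The following statement requires no assumption on $G$.

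\begin{thm}\label{thm:generic}
For every $G$ and all $v\le w$, the group $\SAut(\N_{v,w})$ has an open orbit whose complement has codimension at least two.
\end{thm}

\begin{proof}
Let $X=\N_{v,w}$. We induct on $\dim X$, and may assume $\dim X\ge2$. The interval $[v,w]$ then has at least two atoms, with edge coordinates $y$ and $y'$. By induction and Lemmas~\ref{lem:localize} and~\ref{lem:product}, the space $L_p$ contains $\ker dy$ and $\ker dy'$ for general $p$. The functions $y$ and $y'$ are nonzero on $X$ and have linearly independent degrees, so they are algebraically independent. Hence $L_p=T_pX$ for general $p$, and there is an open orbit.

Suppose that its complement has a component $D$ of codimension one. Then $D$ is stable under $T$ and under $\SAut(X)$. Recall that a point of $G/B$ lies in $x\Omega_e^\circ$ exactly when $xB$ is in the closure of its $T$-orbit. Since $\dim D\ge1$, it follows that $D$ meets $u\Omega_e^\circ$ for some $u>v$. Choose such a $u$ minimal in Bruhat order.

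In the chart $R_{v,u}\times\N_{u,w}$, each fiber of $D$ over $R_{v,u}$ is stable under $\SAut(\N_{u,w})$. By induction, such a fiber is either all of $\N_{u,w}$ or has codimension at least two. So $D$ meets the chart in $D'\times\N_{u,w}$, for a divisor $D'\subseteq R_{v,u}$. In particular $D'\subseteq D$.

By the minimality of $u$, the closure of the $T$-orbit of a point of $D'$ has only the two fixed points $vB$ and $uB$. It is therefore a $T$-stable curve. There are finitely many such curves in $G/B$, and the endpoints of each differ by a reflection. Hence $\dim D'=1$, and $\ell(u)-\ell(v)$ is odd. This contradicts $\ell(u)-\ell(v)=\dim D'+1$.
\end{proof}

Together with Theorem~\ref{thm:AFKKZ}, Theorems~\ref{thm:main} and~\ref{thm:generic} give the theorem stated in the introduction.

We do not know whether the open orbit is the whole smooth locus in types $B$ and $F_4$. By Propositions~\ref{prop:reduction} and~\ref{prop:clear}, a counterexample of smallest dimension would have no clear root. In type $B$, the analysis of Section~\ref{sec:config} is unchanged, since it depends only on the Weyl group. The argument for case (I) does not carry over, because it uses the fact that $(e_i+e_l)+(e_i-e_l)$ is a root.

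\end{document}
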